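# A short proof of Side B of the probe method, without smallness or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006 Ikehata characterized a Lipschitz obstacle with bounded impedance by the blowup of the indicator sequences of the probe method, assuming that the wave number and the impedance are small. In 2026 he removed the smallness for $C^{1,1}$ boundaries and Lipschitz impedances. We give a proof, about a page long, of a theorem containing both results. It needs neither smallness nor extra regularity, and uses only textbook facts about $H^1$ and one test function. The same lemmas settle the case of a needle that grazes the obstacle, and prove Side A of the probe method for bounded impedances.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^m$, $m=2,3$, be a bounded Lipschitz domain. The obstacle $D$ is a nonempty open set with Lipschitz boundary, not necessarily connected, such that $\overline D\subset\Omega$ and $E=\Omega\setminus\overline D$ is connected. Fix $k\ge0$ and a complex-valued $\lambda\in L^\infty(\partial D)$. Put

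$$
a_U(p,q)=\int_U(\nabla p\cdot\nabla\bar q-k^2p\bar q)\,dy,\qquad
b(p,q)=\int_{\partial D}\lambda\,p\bar q\,dS,
$$

and let $V=\{\varphi\in H^1(E):\varphi|_{\partial\Omega}=0\}$.

A *background solution* is a function $v\in H^1(\Omega)$ with $\Delta v+k^2v=0$ in $\Omega$. Given such a $v$, let $u$ be the weak solution of

$$
\Delta u+k^2u=0\ \text{ in }E,\qquad \partial_\nu u+\lambda u=0\ \text{ on }\partial D,\qquad u=v\ \text{ on }\partial\Omega,
$$

where $\nu$ points out of $D$. This means that

$$
u-v\in V,\qquad a_E(u,\varphi)=b(u,\varphi)\quad\text{for all }\varphi\in V. \tag{1}
$$

Our only assumption on $k$ and $\lambda$ is uniqueness for this problem:

**(U)** If $w\in V$ and $a_E(w,\varphi)=b(w,\varphi)$ for all $\varphi\in V$, then $w=0$.

Existence then follows (see Step 1 below). The standing assumption $\operatorname{Im}\lambda\ge c>0$ of [6] implies (U). Indeed, taking $\varphi=w$ and imaginary parts gives $w=0$ on $\partial D$. The extension of $w$ by zero is then a background solution vanishing on $D$, so it is zero by analyticity.

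Let $\Lambda_D$ and $\Lambda_0$ be the Dirichlet-to-Neumann maps with and without the obstacle, and let $f=v|_{\partial\Omega}$. By the weak definition of these maps, the *indicator* $I(v)=\operatorname{Re}\langle(\Lambda_0-\Lambda_D)f,\bar f\rangle$ is

$$
I(v)=\operatorname{Re}\{a_\Omega(v,v)-a_E(u,\eta)+b(u,\eta)\}. \tag{2}
$$

Here $\eta\in H^1(E)$ is any function with trace $f$ on $\partial\Omega$; by (1) the choice does not matter. To define $\Lambda_0$ one assumes that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. We work with (2) and never use that assumption.

A *needle* with tip $x\in\Omega$ is an injective piecewise linear curve $\sigma:[0,1]\to\overline\Omega$ with $\sigma(0)\in\partial\Omega$, $\sigma((0,1])\subset\Omega$ and $\sigma(1)=x$. We also write $\sigma$ for its image, a compact set of measure zero. Let $G_x(y)=G(y-x)$, where $G$ is the standard fundamental solution, so that $(\Delta+k^2)G_x=-\delta_x$. A *needle sequence* for $(x,\sigma)$ is a sequence of background solutions $v_n$ with

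$$
v_n\to G_x\quad\text{in }H^1_{\rm loc}(\Omega\setminus\sigma).
$$

*Side B* of the probe method is the assertion that $I(v_n)\to+\infty$ for every needle sequence, provided that

$$
x\in\overline D\quad\text{or}\quad\sigma\cap D\neq\emptyset. \tag{H}
$$

### 1.2 Previous results

The probe method is due to Ikehata. He proved Side B for $\lambda=0$ and small $k$ in [5]. For impedance obstacles there are two results, and neither contains the other.

* **Lipschitz boundaries and bounded $\lambda$, with $k$ and $\|\lambda\|_\infty$ small.** This is Theorem B of [6]. Together with the resulting characterization of $D$ (Corollary C there), it is the main result of that paper.
* **No smallness, with $C^{1,1}$ boundaries and Lipschitz $\lambda$.** This is Theorem 3.2 of [8], stated for $m=3$.

The second result combines the limit $\|v_n\|_{L^2(D)}/\|\nabla v_n\|_{L^2(D)}\to0$, proved in [8], with the bound

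$$
I(v)\ge C_1\|\nabla v\|_{L^2(D)}^2-C_2\|v\|_{L^2(D)}^2
$$

from [7, Theorem 1.1]. The extra regularity enters through this bound. For $\lambda=0$, Sini and Yoshida [11] had obtained the bound for Lipschitz obstacles by layer potentials; see the account in [7]. Both [6] and [8] also rely on [5, Lemmas 2.1 and 2.2] for the blowup of $\|\nabla v_n\|_{L^2(D)}$.

### 1.3 What is new

All our results hold in the setting of §1.1: Lipschitz boundaries, and any $k\ge0$ and $\lambda\in L^\infty(\partial D)$ satisfying (U).

**Theorem 1.** *If (H) holds, then every needle sequence for $(x,\sigma)$ satisfies*

$$
\|v_n\|_{H^1(D)}\to\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{I(v_n)}{\|v_n\|_{H^1(D)}^2}\ge1 .
$$

*In particular, $I(v_n)\to+\infty$.*

**Corollary 2.** *A point $x\in\Omega$ lies outside $\overline D$ if and only if there are a needle $\sigma$ with tip $x$ and a needle sequence for $(x,\sigma)$ such that $I(v_n)$ is bounded above.*

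These statements contain Theorem B and Corollary C of [6] and Theorem 3.2 of [8]. Our main contribution is the short proof of Theorem 1 in Section 2. Section 3 proves Corollary 2, including the existence of needle sequences. Section 4 gives two by-products, and Section 5 compares the proofs and credits the ideas used.

No result from the literature on the probe method is assumed.

## 2. Proof of Theorem 1

We use three textbook properties of a bounded Lipschitz open set $U$ (see, for example, [3]).

* **(F1)** The embedding $H^1(U)\to L^2(U)$ and the trace $H^1(U)\to L^2(\partial U)$ are compact.
* **(F2)** There is a bounded linear extension operator $H^1(U)\to H^1(\mathbb R^m)$.
* **(F3)** Every point of $\overline U$ is the vertex of a finite open cone contained in $U$.

Near $x$ we have $|\nabla G_x(y)|\ge c|y-x|^{1-m}$. So (F3) and polar coordinates give

$$
\int_D|\nabla G_x|^2\,dy=\infty\qquad\text{for }x\in\overline D. \tag{3}
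$$

### Step 1. The indicator is a quadratic form on $H^1(D)$

By (F2) there is a bounded linear extension $P:V\to H_0^1(\Omega)$. By (F1), the form $a_E-b$ on $V$ is the $H^1(E)$ inner product plus a compact form. Hence, by (U) and the Fredholm alternative, the equation

$$
a_E(Tg,\varphi)-b(Tg,\varphi)=a_D(g,P\varphi)+b(g,\varphi)\qquad\text{for all }\varphi\in V \tag{4}
$$

defines a bounded linear operator $T:H^1(D)\to V$.

Let $v$ be a background solution and put $w=T(v|_D)$. Then $u=v+w$ is the solution of (1), because (4) gives

$$
a_E(v+w,\varphi)-b(v+w,\varphi)=a_E(v,\varphi)+a_D(v,P\varphi)=a_\Omega(v,P\varphi)=0 .
$$

Take $\eta=v-w$ in (2). Since $\operatorname{Re}a_E(v+w,v-w)=a_E(v,v)-a_E(w,w)$, we obtain $I(v)=Q(v|_D)$, where

$$
Q(g)=a_D(g,g)+a_E(Tg,Tg)+\operatorname{Re}\,b(g+Tg,\,g-Tg). \tag{5}
$$

The function $Q$ is continuous on $H^1(D)$, and $Q(tg)=t^2Q(g)$ for real $t$.

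### Step 2. The lower-order terms disappear

**Lemma 3.** *Let $S$ be a closed set of measure zero. Suppose that $g_n\in H^1(D)$ converges in $L^2_{\rm loc}(D\setminus S)$ and that $\|g_n\|_{H^1(D)}\to\infty$. Then*

$$
\liminf_{n\to\infty} Q(g_n)/\|g_n\|_{H^1(D)}^2\ge1 .
$$

*Proof.* The unit vectors $h_n=g_n/\|g_n\|_{H^1(D)}$ tend to $0$ in $L^2_{\rm loc}(D\setminus S)$. So every weak subsequential limit of $h_n$ in $H^1(D)$ vanishes almost everywhere, and therefore $h_n\rightharpoonup0$. Since $T$ is bounded and linear, $Th_n\rightharpoonup0$ in $H^1(E)$.

By (F1), $h_n\to0$ in $L^2(D)$, $Th_n\to0$ in $L^2(E)$, and both traces tend to $0$ in $L^2(\partial D)$. In particular $\|\nabla h_n\|_{L^2(D)}\to1$. Now (5) gives

$$
Q(h_n)=\|\nabla h_n\|_{L^2(D)}^2+\|\nabla Th_n\|_{L^2(E)}^2+o(1)\ge1+o(1).\qquad\square
$$

### Step 3. The needle sequence blows up on $D$

**Lemma 4.** *If (H) holds, then $\|v_n\|_{H^1(D)}\to\infty$ for every needle sequence for $(x,\sigma)$.*

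*Proof.* Suppose not. By (F1), a subsequence converges weakly in $H^1(D)$ and strongly in $L^2(D)$. Its limit is $G_x$, because $\sigma$ has measure zero. Thus $G_x\in H^1(D)$, and (3) gives $x\notin\overline D$. By (H), $\sigma(t)\in D$ for some $t\in(0,1)$.

Since $\sigma$ is injective, the compact sets

$$
K_0=\sigma([0,t])\setminus D,\qquad K_1=\sigma([t,1])\setminus D
$$

are disjoint, and $x\in K_1\subset\Omega$. Along the subsequence, $v_n\to G_x$ in $L^2_{\rm loc}$ of the open set

$$
W=D\cup(\Omega\setminus\sigma)=\Omega\setminus(K_0\cup K_1).
$$

Choose $\psi\in C_c^\infty(\Omega\setminus K_0)$ equal to the plane wave $e^{iky_1}$ near $K_1$. Then $(\Delta+k^2)\psi$ has compact support in $W$. Each $v_n$ solves the Helmholtz equation in $\Omega$, so

$$
0=\int_\Omega v_n\,(\Delta+k^2)\psi\,dy\ \longrightarrow\ \int_\Omega G_x\,(\Delta+k^2)\psi\,dy=-\psi(x).
$$

This contradicts $|\psi(x)|=1$. $\square$

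Theorem 1 follows from Lemma 4 and from Lemma 3 with $g_n=v_n|_D$ and $S=\sigma$. $\blacksquare$

## 3. The characterization of the obstacle

Corollary 2 also requires that needle sequences exist. This is a known consequence of Runge approximation [4, 5]. For completeness we include the classical duality argument, which goes back to Lax [10] and Malgrange.

**Lemma 5.** *Let $U$ be open with $\overline U\subset\Omega$, and let $x\notin\overline U$. Suppose that the component $Z$ of $\mathbb R^m\setminus\overline U$ containing $x$ meets $\partial\Omega$. Then $G_x$ is a limit in $H^1(U)$ of background solutions.*

*Proof.* Let $h\in H^1(U)$ be orthogonal to the restrictions of all background solutions. It suffices to show that $h$ is orthogonal to $G_x$.

The function $F(z)=(G_z,h)_{H^1(U)}$ solves the Helmholtz equation in $\mathbb R^m\setminus\overline U$, so it is real analytic there. It vanishes for $z\notin\overline\Omega$, since $G_z$ is then a background solution. The open set $Z$ meets the Lipschitz boundary $\partial\Omega$, so it meets $\mathbb R^m\setminus\overline\Omega$. Hence $F=0$ on $Z$, and in particular $F(x)=0$. $\square$

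For a needle $\sigma$ with tip $x$, put

$$
U_n=\{y\in\Omega:\operatorname{dist}(y,\sigma\cup\partial\Omega)>1/n\}. \tag{6}
$$

The needle joins $x$ to $\partial\Omega$ outside $\overline{U_n}$. Lemma 5 therefore gives background solutions $v_n$ with $\|v_n-G_x\|_{H^1(U_n)}<1/n$. Every compact subset of $\Omega\setminus\sigma$ lies in $U_n$ for large $n$, so these form a needle sequence.

*Proof of Corollary 2.* If $x\in\overline D$, Theorem 1 gives $I(v_n)\to+\infty$ for every needle and every needle sequence.

Let $x\in E$. Choose $p\in E$ closer to $\partial\Omega$ than to $\overline D$. Join a nearest point of $\partial\Omega$ to $p$ by a segment, continue to $x$ by a polygonal path in the connected open set $E$, and erase loops. This gives a needle $\sigma$ disjoint from $\overline D$.

For any such needle, every needle sequence converges to $G_x$ in $H^1(D)$. By the continuity of $Q$,

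$$
I(v_n)\to J(x):=Q(G_x|_D)\in\mathbb R. \tag{7}
$$

In particular $I(v_n)$ is bounded. $\blacksquare$

## 4. Two by-products

Nothing in this section is needed for Theorem 1 or Corollary 2.

### 4.1 Side A for bounded impedances

The function $J$ in (7) is the *indicator function* of [6, Definition 2.3]. Its blowup at $\partial D$ is the main assertion of Side A of the probe method. For impedance obstacles this goes back to Cheng, Liu and Nakamura [1]. In [6, §2.1] Ikehata observed that their argument uses additional regularity of $\lambda$, and asked for a proof when $\lambda$ is merely bounded. The version in [7, 8] assumes $C^{1,1}$ boundaries and Lipschitz $\lambda$.

**Proposition 6.** *In the setting of §1.1, $J(x)\to+\infty$ as $x\in E$ tends to any point $p\in\partial D$.*

*Proof.* Let $x_n\in E$ tend to $p$. Then $G_{x_n}\to G_p$ locally uniformly in $D$, together with the gradients. Fatou's lemma and (3) give $\|G_{x_n}\|_{H^1(D)}\to\infty$. Apply Lemma 3 with $S=\emptyset$. $\square$

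### 4.2 Grazing needles

Theorem 1 and (7) cover all needles except those with

$$
x\notin\overline D,\qquad\sigma\cap D=\emptyset,\qquad\sigma\cap\partial D\ne\emptyset. \tag{8}
$$

This case is also excluded from the theorems of [5, 6, 8]. Here the outcome depends on the needle sequence.

**Proposition 7.** *If (8) holds, then $I(v_n)\to J(x)$ for one needle sequence for $(x,\sigma)$, and $I(\tilde v_n)\to+\infty$ for another. Consequently, (H) is necessary and sufficient for the indicator to blow up along every needle sequence.*

*Proof.* Fix $n$ and put $U=U_n\cup D$, with $U_n$ as in (6). Near $\sigma$, the set $\overline U$ coincides with $\overline D$. Since $\sigma\cap D=\emptyset$, each $p\in\sigma$ has an open neighbourhood $N$ such that $N\setminus\overline U$ is connected and its closure contains $\sigma\cap N$. One can take a small ball if $p\notin\overline D$, and a small Lipschitz graph chart if $p\in\partial D$.

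It follows that each $p\in\sigma$ lies in the closure of exactly one component of $\mathbb R^m\setminus\overline U$. This component is locally constant in $p$, hence constant along $\sigma$. So $x$ and $\sigma(0)$ lie in the same component.

Lemma 5 now gives background solutions with $\|v_n-G_x\|_{H^1(U_n\cup D)}<1/n$. They form a needle sequence converging to $G_x$ in $H^1(D)$, so $I(v_n)\to J(x)$.

For the second sequence, choose $t$ with $\sigma(t)\in\partial D$. Let $v_n'$ be a needle sequence for the shorter needle $s\mapsto\sigma(ts)$. By Lemma 4, $R_n=\|v_n'\|_{H^1(D)}\to\infty$. Put

$$
\tilde v_n=v_n+(1+R_n)^{-1/2}\,v_n' .
$$

The added term tends to $0$ in $H^1_{\rm loc}(\Omega\setminus\sigma)$, while its $H^1(D)$ norm tends to infinity. Thus $\tilde v_n$ is a needle sequence for $(x,\sigma)$ with $\|\tilde v_n\|_{H^1(D)}\to\infty$. Lemma 3 gives $I(\tilde v_n)\to+\infty$. $\square$

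## 5. Comparison with earlier proofs, and credit

The earlier proofs and ours have the same two tasks.

**Showing that the energy on $D$ blows up.** For a needle passing through $D$, both [6] and [8] rely on [5, Lemma 2.2]. Its proof constructs an auxiliary $C^2$ domain of small volume around part of the needle. It then uses a Dirichlet eigenvalue bound, an $H^2$ duality estimate, interior estimates and trace estimates. Lemma 4 replaces all of this with the test function $\psi$.

**Controlling the terms of unfavourable sign.** In [6] these terms are absorbed using a trace inequality with a parameter, two Poincaré inequalities and an exhaustion of each component of $D$. This is what requires smallness. In [8] they are controlled by the lower bound of [7], whose proof uses $H^2$ theory up to the boundary, together with a Poincaré–Sobolev inequality and $L^p$ estimates on tubes around the needle. The $H^2$ theory is what requires smoothness. Lemma 3 replaces both routes with the fact that a bounded linear operator preserves weak convergence. No estimate on $u-v$ is needed beyond well-posedness. The price is that Lemma 3 gives no explicit rate.

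**Credit.** Identity (5), rederived above, is the real part of an identity of Cheng, Liu and Nakamura [1], which extends one of Ikehata [4]. The cone argument (3), and the idea that the singularity at the tip forces blowup along the whole needle, come from [5]. The observation that $v_n$ is negligible relative to $\nabla v_n$ because the needle has measure zero is from [8]. Splitting a form into a coercive part and a compact part is standard in the factorization and monotonicity methods; see [2, 9].

## References

1. J. Cheng, J. Liu and G. Nakamura, *Recovery of the shape of an obstacle and the boundary impedance from the far-field pattern*, J. Math. Kyoto Univ. 43 (2003), 165–186.
2. T. Furuya, *Remarks on the factorization and monotonicity method for inverse acoustic scatterings*, arXiv:2101.06923.
3. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
4. M. Ikehata, *Reconstruction of obstacle from boundary measurements*, Wave Motion 30 (1999), 205–223.
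5. M. Ikehata, *A new formulation of the probe method and related problems*, Inverse Problems 21 (2005), 413–426; arXiv:2001.06792.
6. M. Ikehata, *Two sides of probe method and obstacle with impedance boundary condition*, Hokkaido Math. J. 35 (2006), 659–681; arXiv:math/0611218.
7. M. Ikehata, *Revisiting the probe and enclosure methods*, Inverse Problems 38 (2022); arXiv:2112.11645.
8. M. Ikehata, *Removing small wavenumber constraints in Side B of the Probe Method*, arXiv:2603.21124 (2026).
9. A. Kirsch and N. Grinberg, *The Factorization Method for Inverse Problems*, Oxford University Press, 2008.
10. P. D. Lax, *A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations*, Comm. Pure Appl. Math. 9 (1956), 747–766.
11. M. Sini and K. Yoshida, *On the reconstruction of interfaces using complex geometrical optics solutions for the acoustic case*, Inverse Problems 28 (2012), 055013.
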